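\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,titlesec}
\titleformat*{\section}{\normalsize\bf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf When the composition of q-entropies forces\\[2mm] flat or hyperbolic geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{35mm}

\centerline{\large\bf Abstract}

\vspace{3mm}

\noindent Kalogeropoulos observed a formal resemblance between the q-entropy composition law and the hyperbolic Pythagorean theorem. We realize this resemblance as an identity and prove a sharp converse. Consider regular families of probability distributions indexed by a Riemannian manifold, whose relative q-entropies obey the composition law on small right triangles for every $q$ in a set $Q\subset\R\setminus\{0,1\}$. We show that this forces the curvature to be a nonpositive constant if and only if $q(1-q)$ takes at least two values on $Q$. In particular, the two indices $1\pm\kappa$ of the $\kappa$-entropy suffice, while a single index never does. With no regularity assumption, we also show that Euclidean and real hyperbolic spaces are the only complete manifolds on which right angles can always give independent likelihood ratios. This property determines all the relative q-entropies of nearby points up to one constant.

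\vfill
\end{titlepage}

\setlength{\baselineskip}{17pt}

\section{Introduction}

The q-entropy \cite{Tsallis} differs from the Boltzmann/Gibbs/Shannon entropy by a product term in its composition law for independent systems. This term has repeatedly been associated with negative curvature, for instance in \cite{K1}. In \cite{K2}, Kalogeropoulos noticed that the composition law takes the form of the hyperbolic Pythagorean theorem when the latter is written in terms of $\sinh^2$ of the sides. He attributed the hyperbolicity to the $\kappa$-entropy, and argued from the Dvoretzky-Rogers lemma that independence becomes orthogonality on large sample spaces. These arguments are heuristic. They do not produce a space whose distances are given by entropies, and they do not exclude other geometries.

The closest rigorous results belong to information geometry. Kurose \cite{Kurose} and Wong \cite{Wong} proved Pythagorean theorems for divergences on statistical manifolds of constant curvature, and Wong related them to the R\'enyi divergence of one fixed order. These theorems use a pair of dual connections, and they hold for both signs of the curvature. For the Cauchy distributions, which form a hyperbolic plane, the $\chi^2$ divergence equals $\cosh d-1$, where $d$ is the distance; see Nielsen and Okamura \cite{NO}. This realizes the analogy for $q=2$, but the formulas of \cite{NO} show that it fails in the same family for $q=3$. None of these results singles out a sign of the curvature.

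We determine exactly when the composition law does so. One entropic index always allows positive curvature. Two indices $q_1\neq q_2$ with $q_1+q_2\neq1$ never do. The $\kappa$-entropy is built from such a pair, which gives it a precise role of the kind proposed in \cite{K2}. We also classify the manifolds on which orthogonality can imply probabilistic independence.

In Section 2, we realize the composition law as a Pythagorean theorem for all $q$ at once, and prove a preparatory geometric lemma. In Section 3, we prove the main result, Theorem 2, on the sign of the curvature. In Section 4, we treat independence and finite sample spaces. Section 5 discusses the scope of the results.

\section{The Pythagorean theorem for relative q-entropies}

A right triangle with legs $a,b$ and hypotenuse $c$ in a space of curvature $-1$ satisfies $\cosh c=\cosh a\cosh b$. The form used in \cite{K2} is
\begin{equation}\label{sinh}
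\sinh^2c=\sinh^2a+\sinh^2b+\sinh^2a\,\sinh^2b .
\end{equation}
For small right triangles in any constant curvature $K$ one has $\varphi_K(c)=\varphi_K(a)+\varphi_K(b)$, where
\begin{equation}
\varphi_K(r)=
\begin{cases}
-K^{-1}\log\cos(\sqrt K\,r), & K>0,\\
r^2/2, & K=0,\\
|K|^{-1}\log\cosh(\sqrt{|K|}\,r), & K<0.
\end{cases}
\end{equation}
In all three cases $\varphi_K(r)=r^2/2+Kr^4/12+O(r^6)$.

Throughout, $(M,g)$ is a connected smooth Riemannian manifold without boundary, of dimension $n\geq2$, with distance $d$. A triple $(x,z,y)$ is a \emph{right triangle} if the minimizing geodesics from $z$ to $x$ and to $y$ are perpendicular. A statement about pairs or triples holds \emph{locally} if every point of $M$ has a neighborhood in which it holds.

A \emph{model} on $M$ is a nonconstant family $(P_x)_{x\in M}$ of mutually absolutely continuous probability measures on some sample space. We write $p_x>0$ for their densities with respect to a measure $\mu$. No continuity or measurability in $x$ is assumed. A model is \emph{regular} if, locally,
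\begin{equation}\label{reg}
\|p_x/p_y-1\|_{L^r(P_y)}\leq C_r\,d(x,y)\qquad\text{for all } 1\leq r<\infty .
\end{equation}

The q-entropy of $P_x$ relative to $P_y$ is the usual q-entropy with $P_y$ in place of the counting measure:
\begin{equation}
\Sq_q(x,y)=\frac{1-Z_q(x,y)}{q-1},\qquad Z_q(x,y)=\int p_x^{\,q}\,p_y^{\,1-q}\,d\mu .
\end{equation}
If $P_y$ is uniform on $W$ outcomes, then $Z_q=W^{q-1}\sum_i p_i^q$. We take $q\neq0,1$ and write $\sigma=q(1-q)$. The composition law reads
\begin{equation}\label{comp}
\Sq_q(x,y)=\Sq_q(x,z)+\Sq_q(z,y)+(1-q)\,\Sq_q(x,z)\,\Sq_q(z,y),
\end{equation}
or equivalently $Z_q(x,y)=Z_q(x,z)Z_q(z,y)$. We consider two conditions on a model.
\begin{itemize}
\item[$(C_q)$] Locally, $\Sq_q$ is finite and (\ref{comp}) holds for every right triangle $(x,z,y)$.
\item[$(I)$] Locally, $p_x/p_z$ and $p_y/p_z$ are independent under $P_z$ for every right triangle $(x,z,y)$.
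\end{itemize}
Since $Z_{1-q}(x,y)=Z_q(y,x)$, the conditions $(C_q)$ and $(C_{1-q})$ are equivalent. Moreover,
\begin{equation}\label{fact}
Z_q(x,y)=\int (p_x/p_z)^q\,(p_y/p_z)^{1-q}\,dP_z ,
\end{equation}
so independence gives (\ref{comp}) whenever the entropies are finite. They are always finite for $0<q<1$.

Both conditions can be met in flat and hyperbolic spaces. The construction uses the Hilbert space embedding of $\sqrt{\log\cosh d}$, which goes back to Faraut and Harzallah \cite{FH}.

\head{Theorem 1.} {\it Let $M$ be Euclidean or real hyperbolic space, of curvature $K\leq0$, and let $\lambda>0$. There is a regular model on $M$ such that
\begin{equation}\label{main}
Z_q(x,y)=\exp\big[-q(1-q)\,\lambda\,\varphi_K(d(x,y))\big]
\end{equation}
for all $x,y$ and $q$. For $x,y\neq z$ and any $q\neq0,1$, the following are equivalent: $(x,z,y)$ is a right triangle; $p_x/p_z$ and $p_y/p_z$ are independent under $P_z$; the composition law {\rm(\ref{comp})} holds.}

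\step{Proof.} We first find a map $\Phi$ of $M$ into a Hilbert space with $\|\Phi(x)-\Phi(y)\|^2=2\varphi_K(d(x,y))$. For $K=0$ take the identity. For $K<0$ use the Klein model in the unit ball, where
\[
\cosh\big(\sqrt{|K|}\,d(x,y)\big)=\frac{1-\langle x,y\rangle}{\sqrt{(1-|x|^2)(1-|y|^2)}} ,
\]
and put $\Phi(x)=\bigoplus_{k\geq1}(k|K|)^{-1/2}x^{\otimes k}$. Then $\langle\Phi(x),\Phi(y)\rangle=-|K|^{-1}\log(1-\langle x,y\rangle)$, which gives the required identity.

Identify the Hilbert space with a subspace of $\ell^2$. Let $P_x$ be the law of $\sqrt\lambda\,\Phi(x)+\zeta$, where $\zeta$ is a sequence of independent standard normal variables. By the Cameron-Martin formula these laws are equivalent, and under $P_z$
\[
\log(p_x/p_z)=\sqrt\lambda\,\langle\Phi(x)-\Phi(z),\zeta\rangle-\lambda\varphi_K(d(x,z)).
\]
This gives (\ref{main}). It also gives (\ref{reg}), since $2\varphi_K(r)\leq r^2$.

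The variables $\log(p_x/p_z)$ and $\log(p_y/p_z)$ are jointly normal, with covariance
\[
\lambda\big[\varphi_K(d(x,z))+\varphi_K(d(z,y))-\varphi_K(d(x,y))\big].
\]
Its vanishing is equivalent to independence. It is equivalent to (\ref{comp}) by (\ref{main}), and to a right angle at $z$ by the law of cosines. \done

For $K=-1$ and $\lambda=2/|\sigma|$, formula (\ref{main}) becomes
\begin{equation}
(1-q)\Sq_q=\sinh^2d\quad(q\notin[0,1]),\qquad (q-1)\Sq_q=\tanh^2d\quad(0<q<1).
\end{equation}
In the first case, (\ref{comp}) multiplied by $1-q$ is (\ref{sinh}), term by term. This leaves two converse questions.
\begin{enumerate}
\item For which indices $q$ does the composition law force such a geometry?
\item On which manifolds can orthogonality imply independence?
\end{enumerate}

Both answers start from the following lemma. It is a Riemannian counterpart of results of Gudder and Strawther \cite{GS} on orthogonally additive and orthogonally increasing functions in normed spaces. Positivity takes the place of all smoothness and symmetry assumptions.

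\head{Lemma.} {\it Let $D(x,y)\in[0,\infty)$ be defined locally, with $D(x,x)=0$. Suppose that, locally, $D(x,y)=D(x,z)+D(z,y)$ for every right triangle $(x,z,y)$. Then either $D=0$ locally, or $M$ has constant sectional curvature $K$ and, locally, $D=\lambda\varphi_K(d)$ with one constant $\lambda>0$.}

\step{Proof.} Fix $o\in M$. Choose $\rho$ so small that the ball $B(o,100\rho)$ is relatively compact and strongly convex, and the hypothesis holds in it. We also require that, for each $x$ in this ball, $U=d(x,\cdot)^2/2$ is smooth there with $g/2\leq\operatorname{Hess}U\leq2g$. All the points below lie in this ball.

\step{Step 1.} We show that, for $x\in B(o,4\rho)$,
\begin{equation}\label{mono}
d(x,z)<d(x,y)<3\rho\quad\Longrightarrow\quad D(x,z)\leq D(x,y),\quad D(z,x)\leq D(y,x).
\end{equation}
The hypothesis is unchanged when the arguments of $D$ are interchanged, so it suffices to prove the first inequality. We may assume $z\neq x$.

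Suppose first that $d(z,y)^2\leq U(y)-U(z)$. Let $z_t$ be a unit speed geodesic leaving $z$ perpendicularly to $\nabla U$, and put $G(t)=\langle\nabla U(z_t),\exp_{z_t}^{-1}y\rangle$. Taylor's formula gives
\[
0\leq U(y)-U(z_t)-G(t)\leq d(z_t,y)^2 .
\]
Hence $G(0)\geq0$. Since $U(z_t)\geq U(z)+t^2/4$, there is a time at which $U(z_t)=U(y)$, and at that time $G\leq0$. So $G(t)=0$ for some $t$. For this $t$, each of $(x,z,z_t)$ and $(x,z_t,y)$ is a right triangle or has a leg of length zero. Therefore $D(x,z)\leq D(x,z_t)\leq D(x,y)$.

In general, use polar coordinates about $x$ to join $z$ to $y$ by a smooth path along which $U$ increases linearly. This is possible because $n\geq2$. Cut the parameter interval into $k$ equal parts. The squared distances between consecutive points are $O(k^{-2})$, while the increments of $U$ equal $(U(y)-U(z))/k$. For large $k$ the first case applies to each part.

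\step{Step 2.} We show that, for $x,x'\in B(o,\rho)$,
\begin{equation}\label{mono2}
0<d(x,y)<d(x',y')<\rho\quad\Longrightarrow\quad D(x,y)\leq D(x',y').
\end{equation}
Take a chain $x=x_0,\dots,x_k=x'$ in $B(o,\rho)$ whose steps are positive and shorter than $d(x,y)$. Put $y_0=y$ and fix a small $\varepsilon>0$. Given $y_i$ with $a_i=d(x_i,y_i)\geq d(x,y)$, choose $a'\in(a_i,a_i+\varepsilon)$. On the connected sphere of radius $a'$ about $x_i$, the function $d(x_{i+1},\cdot)$ takes the values $a'\pm d(x_i,x_{i+1})$. So it takes a value in $(a',a_i+\varepsilon)$ at some point $y_{i+1}$ of that sphere. By (\ref{mono}),
\[
D(x_i,y_i)\leq D(x_i,y_{i+1})\leq D(x_{i+1},y_{i+1}).
\]
For small $\varepsilon$ we end with $d(x',y_k)<d(x',y')$, and one more use of (\ref{mono}) proves (\ref{mono2}).

Fix a unit speed geodesic $\gamma$ from $o$ and put $f(r)=D(o,\gamma(r))$. Then $f$ is nondecreasing, and
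\begin{equation}\label{sand}
f(r-)\leq D(x,y)\leq f(r+)\qquad\text{if } x\in B(o,\rho),\ \ 0<r=d(x,y)<\rho .
\end{equation}

\step{Step 3.} Let $x,z\in B(o,\rho)$ with $d(x,z)=a\in(0,\rho/2)$. Let $w$ be a unit vector at $z$ perpendicular to the geodesic from $x$, and put $y_t=\exp_z(tw)$. Then
\begin{equation}\label{hinge}
D(x,y_t)-D(x,z)=D(z,y_t),\qquad d(x,y_t)=a+\tfrac12Ht^2+O(t^3),
\end{equation}
where $H>0$ is the value on $(w,w)$ of the Hessian of $d(x,\cdot)$.

By Lebesgue's theorem, $f$ is differentiable at some such $a$. Fix one configuration with this $a$. Then (\ref{sand}) and (\ref{hinge}) give $D(z,y_t)=\lambda t^2/2+o(t^2)$, with $\lambda=f'(a)H\geq0$. Comparison through (\ref{mono2}) now gives
\begin{equation}\label{quad}
D(x',y')=\tfrac12\lambda\,d(x',y')^2+o\big(d(x',y')^2\big)\qquad\text{uniformly for }x'\in B(o,\rho).
\end{equation}

Return to an arbitrary configuration. Letting $t\to0$ in (\ref{hinge}) gives $D(x,z)=f(a+)$. This applies to the pair $(o,\gamma(a))$ too, so $D(x,z)=f(a)=f(a+)$. By (\ref{hinge}) and (\ref{quad}), the right derivative of $f$ at $a$ is $\lambda/H$.

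The function $f$ is also left continuous. Indeed, for fixed small $t$ and for $a'<a$ close to $a$, there is a right triangle with legs $a',t$ and hypotenuse greater than $a$. Thus $f(a)\leq f(a-)+f(t)$, and we let $t\to0$. Computing $H$ along $\gamma$ with $w$ parallel shows that the right derivative of $f$ is continuous. Hence $f$ is $C^1$ on $(0,\rho/2)$, with $f'=\lambda/H$ and $f(0+)=0$.

If $\lambda=0$, then $f=0$ on this interval. If $\lambda>0$, then $H=H(a)$ depends only on $a$. So the geodesic spheres of radius $a$ have shape operator $H(a)$ times the identity. By the Riccati equation, every plane at $z$ containing the radial direction has sectional curvature $-H'(a)-H(a)^2$. Every tangent plane at every point of $B(o,\rho/2)$ occurs in this way, for every $a$. The curvature there is therefore a constant $K$. It follows that $H=1/\varphi_K'$ and $f=\lambda\varphi_K$.

Finally, $\lambda$ is locally constant by (\ref{quad}), hence constant on $M$. If $\lambda>0$, the same holds for $K$. \done

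By Jensen's inequality, $D=-\sigma^{-1}\log Z_q$ is nonnegative and vanishes only when $P_x=P_y$. A model is nonconstant, so the first alternative of the Lemma cannot occur for it. Thus $(C_q)$ implies that $M$ has constant curvature $K$, and that (\ref{main}) holds locally for this $q$ with some $\lambda=\lambda_q>0$. The Lemma gives no information about the sign of $K$.

\section{Hyperbolicity through pairs of q-entropies}

The answer to question 1 is the following.

\head{Theorem 2.} {\it Let $Q$ be a nonempty subset of $\R\setminus\{0,1\}$.
\begin{itemize}
\item[(a)] Suppose that $q(1-q)$ takes at least two values on $Q$. If a regular model on $M$ satisfies $(C_q)$ for all $q\in Q$, then $M$ has constant curvature $K\leq0$. For each $q\in Q$, formula {\rm(\ref{main})} holds locally, with $\lambda>0$ independent of $q$. If $Q\subset(0,1)$, regularity need not be assumed.
\item[(b)] Suppose that $q(1-q)$ is constant on $Q$. In every dimension $n\geq2$, some manifold of constant positive curvature carries a regular model satisfying $(C_q)$ for all $q\in Q$. If $Q\neq\{1/2\}$, it can be taken to be a whole round sphere.
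\end{itemize}}

By Theorem 1, all values $K\leq0$ and $\lambda>0$ occur in (a). The idea of the proof of (a) is that two indices fix the third and fourth moments of the score along a geodesic. A positive multiple of $-K$ can then be written as a mean square. We use finite differences, so that no smoothness is needed. We also use the standard fact that a Lipschitz curve in a reflexive Banach space is differentiable almost everywhere \cite[Ch.~5]{BL}.

\head{Proof of (a).} It suffices to treat two indices $q_1,q_2$ with $\sigma_1>\sigma_2$. Write $\alpha=q-1/2$, so that $\sigma=1/4-\alpha^2$ and $\alpha_2^2>\alpha_1^2$. Restrict the model to a short unit speed geodesic, with densities $p_t$. We may take $\mu$ to be one of the measures of the model.

For $b,c>0$ and $L=\log(b/c)$, put
\begin{align}
e_q(b,c)&=\frac{b+c-b^qc^{1-q}-b^{1-q}c^q}{2\sigma}
=\sqrt{bc}\ \frac{\cosh(L/2)-\cosh(\alpha L)}{1/4-\alpha^2}\nonumber\\
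&=\sqrt{bc}\ \sum_{k\geq1}\frac{L^{2k}}{(2k)!}\sum_{i=0}^{k-1}\frac{\alpha^{2i}}{4^{k-1-i}} .\label{series}
\end{align}
This increases with $\alpha^2$, and $e_{1/2}(b,c)=2(\sqrt b-\sqrt c)^2$. By the Lemma, $\int e_{q_j}(p_s,p_t)\,d\mu=\Delta_j(|s-t|)$, where
\begin{equation}\label{Delta}
\Delta_j(h)=\frac{1-e^{-\sigma_j\lambda_j\varphi_K(h)}}{\sigma_j}
=\frac{\lambda_j}{2}h^2+\Big(\frac{K\lambda_j}{12}-\frac{\sigma_j\lambda_j^2}{8}\Big)h^4+O(h^6).
\end{equation}

\step{Step 1: the curve $t\mapsto p_t^{1/4}$ is Lipschitz in $L^4(\mu)$.} For a regular model this follows from (\ref{reg}), since $|b^{1/4}-1|\leq|b-1|$.

Suppose instead that $q_1,q_2\in(0,1)$. Since $e_{1/2}\leq e_{q_1}$, the curve $\psi_t=\sqrt{p_t}$ is Lipschitz in $L^2(\mu)$. At a point $t$ of differentiability, $h^{-2}e_{1/2}(p_{t+h},p_t)\to2(\psi_t')^2$ in $L^1(\mu)$, and $p_{t+h}/p_t\to1$ in measure. The ratio $e_{q_j}/e_{1/2}$ is a bounded function of $L$ which tends to $1$ as $L\to0$. Hence $\lambda_1=\lambda_2=4\|\psi_t'\|^2$, and $\Delta_2(h)-\Delta_1(h)=O(h^4)$.

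On the other hand,
\[
\frac{e_{q_2}(b,c)-e_{q_1}(b,c)}{(b^{1/4}-c^{1/4})^4}
\]
is a positive continuous function of $L\neq0$. It has a positive limit at $L=0$ by (\ref{series}), and the limit $1/(2\sigma_2)-1/(2\sigma_1)>0$ as $|L|\to\infty$. So it is bounded below by a positive constant. This gives $\int(p_s^{1/4}-p_t^{1/4})^4d\mu\leq C|s-t|^4$.

\step{Step 2: truncation.} Choose a point at which $p_t^{1/4}$ is differentiable in $L^4$, and call it $t=0$. Dividing by $p_0$, we may assume that $\mu=P_0$ and $p_0=1$. Write $\E$ for expectation under $P_0$. Then $Y_h=p_h^{1/4}-1$ satisfies $Y_h/h\to X/2$ in $L^4$ for some $X$. For $h>0$ put
\[
u=\sqrt{p_h}-1,\qquad v=\sqrt{p_{-h}}-1,\qquad \Gamma=\{|u|\leq\tfrac12,\ |v|\leq\tfrac12\},
\]
and write $\E_\Gamma F=\E[1_\Gamma F]$. As $h\to0$ we have $P_0(\Gamma)\to1$, and
\begin{equation}\label{conv}
1_\Gamma\,u/h\to X,\quad 1_\Gamma\,v/h\to-X\quad\text{in }L^4,\qquad \E_\Gamma\big(|u|^5+|v|^5\big)=o(h^4).
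\end{equation}
The last estimate follows from the first two, because $1_\Gamma u$ and $1_\Gamma v$ are bounded and tend to zero in probability.

Outside $\Gamma$ we have $1+p_h+p_{-h}\leq C(Y_h^4+Y_{-h}^4)$, and the variables $h^{-4}Y_{\pm h}^4$ converge in $L^1$. So the integral of $1+p_h+p_{-h}$ outside $\Gamma$ is $o(h^4)$.

The same holds for $p_s^{q_j}p_t^{1-q_j}$ with $s,t\in\{0,h,-h\}$. If $0<q_j<1$, this product is at most $p_s+p_t$. If the model is regular, every real power of $p_{\pm h}$ has bounded expectation, by (\ref{reg}) and $Z_r(x,y)=Z_{1-r}(y,x)$. Also $1-P_0(\Gamma)=O(h^r)$ for every $r$, by Markov's inequality. The Cauchy-Schwarz inequality then gives the claim. Thus each integral identity used below may be restricted to $\Gamma$, with an error $o(h^4)$.

\step{Step 3: the symmetric part.} On $\Gamma$, the series (\ref{series}) gives
\[
e_q\big((1+u)^2,(1+v)^2\big)=2(u-v)^2+\tfrac23\alpha^2(u-v)^4+O\big(|u|^5+|v|^5\big),
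\]
and likewise with $u$ or $v$ replaced by $0$. Put $m_4=\E X^4$. Using (\ref{conv}), we obtain for $j=1,2$
\begin{align}
2\,\E_\Gamma u^2+\tfrac23\alpha_j^2m_4h^4&=\Delta_j(h)+o(h^4),\label{e1}\\
2\,\E_\Gamma(u-v)^2+\tfrac{32}3\alpha_j^2m_4h^4&=\Delta_j(2h)+o(h^4),\label{e2}
\end{align}
and (\ref{e1}) also holds with $v$ in place of $u$. The terms of order $h^2$ in (\ref{e1}) give $\lambda_1=\lambda_2=4\E X^2$. Call this number $\lambda$. Subtracting the two cases of (\ref{e1}) gives $\frac23(\alpha_2^2-\alpha_1^2)m_4=\frac18(\sigma_1-\sigma_2)\lambda^2$. Since $\alpha_2^2-\alpha_1^2=\sigma_1-\sigma_2\neq0$,
\begin{equation}\label{mom}
\E X^2=\frac\lambda4,\qquad \E X^4=\frac{3\lambda^2}{16}.
\end{equation}

Let $V=(u+v)/h^2$. Combine the identity $(u+v)^2=2u^2+2v^2-(u-v)^2$ with (\ref{Delta}) and (\ref{e1})--(\ref{mom}). This gives
\begin{equation}\label{V2}
\E_\Gamma V^2\ \longrightarrow\ -6\Big(\frac{K\lambda}{12}-\frac{\sigma_j\lambda^2}{8}\Big)+4\alpha_j^2m_4=-\frac{K\lambda}{2}+\frac{3\lambda^2}{16}.
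\end{equation}
The normalization $\E p_{\pm h}=1$ gives $2\E_\Gamma(u+v)=-\E_\Gamma(u^2+v^2)+o(h^4)$, so
\begin{equation}\label{V1}
\E_\Gamma V\ \longrightarrow\ -\lambda/4 .
\end{equation}

\step{Step 4: the antisymmetric part.} Take $q=q_2$, for which $\alpha\neq0$. By the Lemma, $Z_q$ is locally symmetric in its arguments. Hence $p_h^q-p_h^{1-q}-2\alpha(p_h-1)$ has expectation zero. On $\Gamma$, with $L=2\log(1+u)$, this variable equals
\[
2(1+u)\big[\sinh(\alpha L)-2\alpha\sinh(L/2)\big]=-\tfrac83\alpha\sigma\big(u^3-\tfrac12u^4\big)+O(|u|^5).
\]
The same holds for $p_{-h}$ and $v$. Since $\alpha\sigma\neq0$, we get $\E_\Gamma(u^3+v^3)=m_4h^4+o(h^4)$.

Now $u^3+v^3=h^2V(u^2-uv+v^2)$. By (\ref{conv}), $1_\Gamma h^{-2}(u^2-uv+v^2)\to3X^2$ in $L^2$. By (\ref{V2}), $1_\Gamma V$ is bounded in $L^2$. Therefore
\begin{equation}\label{VX}
\E_\Gamma(VX^2)\ \longrightarrow\ \frac{m_4}{3}=\frac{\lambda^2}{16}.
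\end{equation}

\step{Step 5: the sign of $K$.} Expand the square below and insert (\ref{mom})--(\ref{VX}):
\begin{align}
\lim_{h\to0}\E_\Gamma\Big(V-X^2+\frac\lambda2\Big)^2
&=\Big(-\frac{K\lambda}2+\frac{3\lambda^2}{16}\Big)-\frac{\lambda^2}8-\frac{\lambda^2}4+\frac{3\lambda^2}{16}-\frac{\lambda^2}4+\frac{\lambda^2}4\nonumber\\
&=-\frac{K\lambda}{2}.\label{square}
\end{align}
The left side is nonnegative and $\lambda>0$. Hence $K\leq0$. \done

For a smooth model, the left side of (\ref{square}) is one quarter of the variance of $\partial_t^2\log p_t$. In the terminology of Efron \cite{Efron}, $-2K/\lambda$ is then the squared statistical curvature of the geodesic.

We can now say what the $\kappa$-entropy contributes. For $0<\kappa<1$, its relative version and a companion functional are
\[
\mathcal R_\kappa=\tfrac12(\Sq_{1+\kappa}+\Sq_{1-\kappa})=\frac{Z_{1-\kappa}-Z_{1+\kappa}}{2\kappa},\qquad
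\mathcal J_\kappa=\frac{Z_{1-\kappa}+Z_{1+\kappa}}2 .
\]
Let one and two primes denote evaluation at $(x,z)$ and $(z,y)$. The composition law of this pair (compare \cite{KSSW}) is
\begin{equation}\label{boost}
\mathcal R_\kappa(x,y)=\mathcal R_\kappa'\mathcal J_\kappa''+\mathcal J_\kappa'\mathcal R_\kappa'',\qquad
\mathcal J_\kappa(x,y)=\mathcal J_\kappa'\mathcal J_\kappa''+\kappa^2\mathcal R_\kappa'\mathcal R_\kappa'' .
\end{equation}
This is the multiplication law of Lorentz boosts combined with dilations. Since $\mathcal J_\kappa\pm\kappa\mathcal R_\kappa=Z_{1\mp\kappa}$, it is equivalent to (\ref{comp}) for both $q=1\pm\kappa$. The corresponding values $\sigma=\mp\kappa-\kappa^2$ are different, so Theorem 2(a) applies.

\head{Corollary.} {\it If a regular model on $M$ satisfies {\rm(\ref{boost})} locally on right triangles, for one $\kappa\in(0,1)$, then $M$ has constant curvature $K\leq0$.}

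\head{Proof of Theorem 2(b).} Here $Q\subset\{q,1-q\}$ for some $q$, so it suffices to satisfy $(C_q)$. Put $N=n+1$. For $q=1/2$ we use the classical spherical geometry of the probability simplex. On the open positive orthant of the unit sphere of $\R^N$, the distributions $(x_1^2,\dots,x_N^2)$ form a regular model with $Z_{1/2}=\cos d$.

Let $q\neq1/2$. Call a function $F$ on $\R^N$ \emph{realizable} if there are strictly positive integrable functions $m_x$, $x\in\R^N$, on some measure space such that
\begin{equation}\label{real}
F(x-y)=\int m_x^q\,m_y^{1-q}\,d\mu,\qquad \int|m_x/m_y-1|^r\,m_y\,d\mu\leq C_r|x-y|^r .
\end{equation}
The inequality is required for all $r\geq1$ and $|x-y|\leq1$. Positive constants are realizable. So are positive linear combinations of realizable functions, by taking disjoint unions of measure spaces. If $F(0)=1$, the $m_x$ are probability densities.

On the sphere of radius $K^{-1/2}$ in $\R^N$ we have $\cos(\sqrt K\,d(x,y))=1-K|x-y|^2/2$. It is therefore enough to find, for some $K>0$, a realizable function which agrees near $0$ with
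\begin{equation}
T_K(w)=\big(1-K|w|^2/2\big)^{\sigma/K}.
\end{equation}
Its restriction to the sphere is a regular model satisfying (\ref{main}) locally with $\lambda=1$, and hence $(C_q)$. We first reduce the problem to finitely many Taylor coefficients, and then match them.

\step{Step 1: Fourier modes of both signs.} Let $s=(1-q)/q$, so that $s\neq0,1$, and let $\iota$ be the sign of $s$. On the circle with normalized Lebesgue measure, put
\[
G(\theta)=1+\varepsilon\cos\theta+\eta\cos2\theta,\qquad m_x(\theta)=G(\theta+\langle\xi,x\rangle)^{1/q},
\]
where $\xi\in\R^N$ and $\varepsilon,\eta$ are small. This family realizes
\[
b_0+\varepsilon b_1\cos\langle\xi,w\rangle+\eta b_2\cos\langle2\xi,w\rangle,\qquad b_k=\frac1{2\pi}\int_0^{2\pi}G(\theta)^s\cos k\theta\,d\theta .
\]
For $\eta=O(\varepsilon^2)$, expansion of $G^s$ gives
\[
b_1=\tfrac12s\varepsilon+O(\varepsilon^2),\qquad b_2=\tfrac12s\eta+\tfrac18s(s-1)\varepsilon^2+O(\varepsilon^3).
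\]
Take first $\eta=0$, and then $\eta=-(s-1)\varepsilon^2/8$. In the second case $\eta b_2=-s(s-1)^2\varepsilon^4/128+O(\varepsilon^5)$, whose sign is opposite to that of $\varepsilon b_1$. This is where $q\neq1/2$ is used. Fixing a small $\varepsilon$ and rescaling, we find constants $c_1,c_2,c_3>0$ such that
\begin{equation}\label{modes}
c_1+\iota\cos\langle\xi,w\rangle,\qquad c_2+\iota\big(c_3\cos\langle\xi/2,w\rangle-\cos\langle\xi,w\rangle\big)
\end{equation}
are realizable for every $\xi$. Their constants $C_r$ in (\ref{real}) are $O(|\xi|^r)$. Consequently, their integrals over $\xi$ against bounded, nonnegative, rapidly decreasing weights are realizable or zero. The sample space for such an integral consists of the pairs $(\xi,\theta)$.

\step{Step 2: remainders of high order.} Put $\Lambda=2^Nc_3$ and fix an integer $A>N$ with $2^A>\Lambda$. Let $\mathbb B$ be the unit ball of $\R^N$, and define the smooth even function
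\[
F_*(w)=1+c_1\operatorname{vol}(\mathbb B)+\iota\int_{\mathbb B}\cos\langle\xi,w\rangle\,d\xi .
\]
Let $R$ be any smooth even function near $0$ whose derivatives of order at most $A$ vanish at $0$. We claim that $F_*+R$ agrees near $0$ with a realizable function.

Multiply $R$ by a smooth radial cutoff at a small scale. Its derivatives up to order $A$ then become arbitrarily small in $L^1$. So we may assume that
\[
R(w)=\int\widehat R(\xi)\cos\langle\xi,w\rangle\,d\xi,\qquad|\widehat R(\xi)|\leq\delta(1+|\xi|)^{-A},
\]
where $\widehat R$ is a real Schwartz function and $\delta$ is as small as we wish. Define
\[
a(\xi)=1_{\{|\xi|\geq1\}}\sum_{k\geq0}\Lambda^k|\widehat R(2^k\xi)|,\qquad
b(\xi)=1_{\{|\xi|<1\}}+\iota\widehat R(\xi)+a(\xi)-\Lambda a(2\xi).
\]
Both weights decrease rapidly, and $0\leq a(\xi)\leq C\delta(1+|\xi|)^{-A}$. For $|\xi|\geq1$ we have $b=\iota\widehat R+|\widehat R|\geq0$. For $|\xi|<1$ we have $b\geq1-O(\delta)>0$.

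Integrate the first function in (\ref{modes}) against $b$ and the second against $a$. Their sum is
\begin{align*}
&c_1\!\int b+c_2\!\int a+\iota\int\big[b(\xi)+\Lambda a(2\xi)-a(\xi)\big]\cos\langle\xi,w\rangle\,d\xi\\
&\qquad=c_1\!\int b+c_2\!\int a+\iota\int_{\mathbb B}\cos\langle\xi,w\rangle\,d\xi+R(w).
\end{align*}
Here $c_1\int b+c_2\int a=c_1\operatorname{vol}(\mathbb B)+O(\delta)$. Adding a positive constant gives $F_*+R$, which proves the claim. Applying it to $R/\tau$ gives the same conclusion for $\tau F_*+R$, for any $\tau>0$.

\step{Step 3: the Taylor coefficients.} Let $\mathcal P$ be the space of even polynomials on $\R^N$ of degree at most $A$. For a smooth even $F$, let $jF\in\mathcal P$ be its Taylor polynomial at $0$. Let $\phi$ be the standard Gaussian density on $\R^N$, and let $k$ be smooth, even and compactly supported, with $|k|<1$. Completing the square shows that $m_x(\omega)=\phi(\omega-x)(1+k(\omega-x))$ realizes the smooth even function
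\[
F_k(w)=e^{-\sigma|w|^2/2}\int\phi(\omega)\,\big[1+k(\omega-(1-q)w)\big]^q\,\big[1+k(\omega+qw)\big]^{1-q}\,d\omega .
\]
The derivative of $k\mapsto F_k$ at $k=0$ sends $k$ to
\begin{equation}\label{lin}
e^{-\sigma|w|^2/2}\big[\,q\,(\phi*k)((1-q)w)+(1-q)\,(\phi*k)(qw)\big].
\end{equation}

The polynomial $j(\phi*k)$ can be any element of $\mathcal P$, because the derivatives of $\phi$ of even order are linearly independent even functions. The bracket in (\ref{lin}) multiplies its homogeneous part of even degree $l$ by $q(1-q)^l+(1-q)q^l$. This factor is $1$ for $l=0$. For $l\geq2$ it is $\sigma[(1-q)^{l-1}+q^{l-1}]$, which is nonzero since $l-1$ is odd. Multiplication by $e^{-\sigma|w|^2/2}$ acts invertibly on Taylor polynomials.

Hence the derivative of $k\mapsto jF_k$ at $0$ maps onto $\mathcal P$. By the inverse function theorem, applied on a finite-dimensional space of functions $k$, the polynomials $jF_k$ fill a neighborhood of $jF_0$. Note that $F_0(w)=e^{-\sigma|w|^2/2}$.

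As $K\to0$ we have $jT_K\to jF_0$. So for small $K,\tau>0$ there is a $k$ with $jF_k=j(T_K-\tau F_*)$. Then
\[
T_K=F_k+(\tau F_*+R),\qquad jR=0 .
\]
By Step 2, the right side agrees near $0$ with a realizable function. \done

\section{Probabilistic independence at right angles}

We turn to question 2. No regularity is assumed in this Section.

\head{Theorem 3.} {\it
\begin{itemize}
\item[(a)] If a model on $M$ satisfies $(I)$, then $M$ has constant curvature $K\leq0$. There is a $\lambda>0$ such that, locally, $\log(p_x/p_y)$ is normal under $P_y$, with mean $-\lambda\varphi_K(d(x,y))$ and variance $2\lambda\varphi_K(d(x,y))$. In particular, {\rm(\ref{main})} holds locally for all real $q$.
\item[(b)] For complete $M$ the following are equivalent: $M$ carries a model satisfying $(I)$; $M$ carries a model satisfying $(C_{1/2})$; $M$ is isometric to a Euclidean or a real hyperbolic space.
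\item[(c)] If a model on a finite sample space satisfies $(C_q)$ for some $0<q<1$, then $M$ has constant positive curvature.
\end{itemize}}

\step{Proof of (a).} By (\ref{fact}), condition $(I)$ implies $(C_q)$ for all $q\in(0,1)$, on neighborhoods which do not depend on $q$. The radius $\rho$ in the Lemma can then be chosen independently of $q$. Theorem 2(a) gives $K\leq0$ and, for nearby $x,y$,
\[
\int e^{q\log(p_x/p_y)}\,dP_y=\exp\big[(q^2-q)\,\lambda\,\varphi_K(d(x,y))\big],\qquad0<q<1 .
\]
A probability law is determined by its Laplace transform on an open interval. This identifies the stated normal law.

\step{Proof of (b).} Euclidean and hyperbolic spaces carry models satisfying $(I)$ by Theorem 1, and $(I)$ implies $(C_{1/2})$. Suppose now that $M$ is complete and that $(C_{1/2})$ holds. By the Lemma, $M$ has constant curvature $K$. Along a unit speed geodesic defined on $\R$, the curve $\psi_t=\sqrt{p_t}$ in $L^2(\mu)$ locally satisfies
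\[
\langle\psi_s,\psi_t\rangle=E(s-t),\qquad E(r)=e^{-\lambda\varphi_K(r)/4}.
\]

Since $E$ is smooth, the difference quotients of $\psi$ are Cauchy, and so are those of its successive derivatives. Thus $\psi$ is smooth, with $\|\psi^{(k)}_t\|^2=|E^{(2k)}(0)|$. As $E$ is analytic near $0$, this gives $\|\psi_t^{(k)}\|\leq C^{k+1}k!$, uniformly in $t$. So $t\mapsto\langle\psi_0,\psi_t\rangle$ is real analytic on $\R$. It equals $E(t)$ near $0$, and it is strictly positive because the densities are.

If $K>0$, it would vanish at $t=\pi/(2\sqrt K)$ by analytic continuation and continuity. Hence $K\leq0$. Then $E$ is analytic on all of $\R$, so $\langle\psi_0,\psi_t\rangle=E(t)<1$ for every $t\neq0$. No geodesic can therefore return to its starting point. In a complete manifold, every nontrivial element of the fundamental group is represented by a geodesic loop. So $M$ is simply connected, and the Killing-Hopf theorem identifies it as a Euclidean or a hyperbolic space.

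\step{Proof of (c).} By the Lemma, along a short geodesic we have
\[
E(s-t)=\sum_{i=1}^Wp_s(i)^q\,p_t(i)^{1-q},\qquad E=e^{-\sigma\lambda\varphi_K},\qquad\sigma\lambda>0,
\]
where $W$ is the number of outcomes. The functions $E(\cdot-t)$ thus span a finite-dimensional space, which also contains their derivatives in $t$. Hence $E$ solves a linear differential equation with constant coefficients, and extends to an entire function of exponential type. For $K=0$ this is false, since $E$ is a Gaussian. For $K<0$ it is also false, since $E$ is a negative power of $\cosh(\sqrt{|K|}\,r)$, which is unbounded near $r=i\pi/(2\sqrt{|K|})$. So $K>0$. \done

Finite sample spaces are the setting of the orthogonality argument of \cite{K2}. Part (a) shows that $(I)$ never holds exactly on them. Part (c) shows that, for $0<q<1$, the composition law can hold on them only with spherical geometry.

Hyperbolic geometry does appear in the limit of large sample spaces. Fix a point $o$ in the model of Theorem 1, draw independent samples $\omega_1,\omega_2,\dots$ from $P_o$, and give the outcome $i\in\{1,\dots,W\}$ a probability proportional to $(p_x/p_o)(\omega_i)$. By the strong law of large numbers, for each $x,y,q$ the resulting $Z_q(x,y)$ converges almost surely to (\ref{main}) as $W\to\infty$.

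\section{Conclusions and discussion}

The analogy of \cite{K2} is an identity for the model of Theorem 1. There, a right angle, the independence of likelihood ratios and the composition law are equivalent, for every $q\neq0,1$. The converse depends on the number of indices. The composition law for one index is compatible with positive curvature. For two indices with different values of $q(1-q)$, such as $1\pm\kappa$, positive curvature is excluded by (\ref{square}). Independence at right angles supplies all the indices at once, and among complete manifolds it leaves only Euclidean and real hyperbolic spaces.

These results concern relative entropies and Riemannian geodesics. They are therefore consistent with \cite{Kurose} and \cite{Wong}, where one divergence is considered and the two legs of a triangle follow dual connections. The flat case cannot be excluded, since Theorem 1 realizes it for every $q$.

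Two points remain open. Theorem 3 determines the law of each likelihood ratio between nearby points, but we have not classified their joint laws. We also do not know whether two indices as in Theorem 2(a), both different from $1/2$, force a complete manifold to be simply connected.

\end{document}
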